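\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FPD}{\operatorname{FPD}}
\newcommand{\FFD}{\operatorname{FFD}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
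\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\X}{\mathcal X}
\title{Simultaneous Values of the Big Finitistic Dimensions\\ of Formal Power Series Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-4em}
\begin{abstract}
We study the quadruple \((a,b,c,d)=(\FFD(R),\FPD(R),\FFD(R[[x]]),\FPD(R[[x]]))\) of big finitistic flat and projective dimensions of a commutative ring \(R\) and its power series ring. Zhang and Xia determined the pairs \((a,c)\) and \((b,d)\) separately. We prove that a quadruple with \(b\ge1\) occurs if and only if \(a\le b\), \(a+1\le c\), \(b+1\le d\), and either \(c=a+1\) or \(c+1\le d\). The case \(b=0\) is that of perfect rings. Here we prove that a nonnilpotent radical forces \(d\ge c+2\), and we realize every \(c\ge1\) and \(d\ge c+n+1\) when \(2^{\aleph_0}=\aleph_n\). This classifies all quadruples under the continuum hypothesis, and also when \(2^{\aleph_0}>\aleph_\omega\). For the other values of the continuum, an explicit strip with \(b=0\) remains undecided. We also compute the exact value of \(d\) for the coherent example of Zhang and Xia.
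\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification.} 13D05, 13F25, 03E50.

\noindent\textit{Keywords.} finitistic dimension; formal power series; flat module; perfect ring; continuum hypothesis.

\section{Introduction}
Rings in this paper are commutative with identity. For a ring \(R\), let \(\FPD(R)\) and \(\FFD(R)\) be the suprema of the finite projective and the finite flat dimensions of arbitrary \(R\)-modules, and put
\[
\Delta(R)=\bigl(\FFD(R),\ \FPD(R),\ \FFD(R[[x]]),\ \FPD(R[[x]])\bigr).
\]
We write \(\N=\{1,2,\ldots\}\), \(\N_0=\N\cup\{0\}\) and \(\infty+1=\infty\). Define \(\nu\in\N\cup\{\infty\}\) by
\[
2^{\aleph_0}=\aleph_\nu\quad\text{if }2^{\aleph_0}<\aleph_\omega,\qquad \nu=\infty\quad\text{otherwise}.
\]
The continuum hypothesis (CH) is the statement \(\nu=1\). Every ring satisfies
\begin{equation}\label{basic}
\FPD(R[[x]])\ge\FPD(R)+1,\qquad
\FFD(R[[x]])=\max\{\FFD(R)+1,\FFD(R((x)))\};
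\end{equation}
see \cite[Lemma 2.1 and Theorem 2.4]{ZX}.

Tran, Vo and Nguyen \cite{TVN} classified the finite pairs of Krull dimensions of \(R\) and \(R[[x]]\). Using their rings, Zhang and Xia \cite{ZX} solved the same problem for each of the two finitistic dimensions. Every FFD pair \((a,c)\) with \(c\ge a+1\) occurs, and so does every FPD pair \((b,d)\) with \(d\ge b+1\ge2\). The FPD pair \((0,d)\) occurs exactly when \(d=1\) or \(d\ge\nu+2\). These results do not say which FFD pairs and FPD pairs belong to the same ring. Our first theorem answers this question whenever \(\FPD(R)\ne0\).

\begin{theorem}\label{main-quadruples}
Let \(a,b,c,d\in\N_0\cup\{\infty\}\) with \(b\ge1\). There is a ring \(R\) with \(\Delta(R)=(a,b,c,d)\) if and only if
\[
a\le b,\qquad a+1\le c,\qquad b+1\le d,\qquad\text{and}\qquad (c=a+1\ \text{ or }\ c+1\le d).
\]
\end{theorem}

The answer involves no set theory, although our choice of a realizing ring depends on \(\nu\).

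The rings with \(\FPD(R)=0\) are the perfect rings \cite{Bass}, namely the finite products of local rings with \(T\)-nilpotent maximal ideals. If the radical is nilpotent, then \(\Delta(R)=(0,0,1,1)\) by \cite[Theorem 1.4(i)]{ZX}. In all other cases there is a second constraint linking the two invariants.

\begin{theorem}\label{main-gap}
Let \(R\) be a perfect ring whose Jacobson radical is not nilpotent, and put \(A=R[[x]]\).
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item \(\FPD(A)\ge\FFD(A)+2\).
\item If \(1\le e<\infty\) and some \(R((x))\)-module \(M\) has \(\fd_AM=e\) and \(\pd_AM\le e+1\), then \(\FPD(A)\ge e+\nu+1\).
\end{enumerate}
\end{theorem}

A module as in (ii) always exists for \(e=1\), by \cite[Lemmas 6.1 and 6.2]{ZX}. Hence the bound \(\FPD(A)\ge\nu+2\) of \cite[Theorem 7.4]{ZX} is the first case of (ii). In the other direction, we extend the realization theorem \cite[Theorem 7.9]{ZX} from flat value one to every flat value.

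\begin{theorem}\label{main-perfect}
If \(1\le c\le\infty\) and \(c+\nu+1\le d\le\infty\), there is a local perfect ring \(R\) with \(\Delta(R)=(0,0,c,d)\).
\end{theorem}

\begin{corollary}\label{main-complete}
Assume \(\mathrm{CH}\) or \(2^{\aleph_0}>\aleph_\omega\). The values of \(\Delta\) are exactly the quadruples of Theorem~\ref{main-quadruples}, the quadruple \((0,0,1,1)\), and the quadruples \((0,0,c,d)\) with \(c\ge1\) and \(d\ge c+\nu+1\).

Under \(\mathrm{CH}\), every perfect ring \(R\) with nonnilpotent radical and \(|R|\le\aleph_1\) satisfies
\[
\FPD(R[[x]])=\FFD(R[[x]])+2.
\]
\end{corollary}

Theorem~\ref{main-gap}(i) is proved in ZFC. Thus, whatever the size of the continuum, every value of \(\Delta\) appears in the list obtained under CH. We leave one case open. When \(2\le\nu<\infty\), we do not know whether the quadruples \((0,0,c,d)\) with
\[
2\le c<\infty,\qquad \max\{c,\nu\}+2\le d\le c+\nu
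\]
occur. All other quadruples are decided above.

Finally, let \(V\) be the valuation ring of the Hahn field \(\Q((t^\R))\), and let \(R=V\ltimes V/tV\). By \cite[Theorem 1.2]{ZX}, the ring \(R[[x]]\) is coherent and \(\Delta(R)=(0,1,2,d)\) for some \(d\ge3\). This lower bound is never the true value.

\begin{theorem}\label{main-coherent}
For \(R=V\ltimes V/tV\) one has \(\FPD(R[[x]])=\nu+3\).
\end{theorem}

\section{Radical elements and idealizations}
This section provides one criterion for large projective dimension, used in all the later lower bounds, and one change-of-rings formula.

If \(\FPD(T)<\infty\), every flat \(T\)-module has finite projective dimension \cite[Proposition 6]{Jensen}. Hence every ring \(T\) satisfies
\begin{equation}\label{jensen}
\FPD(T)=\sup\{\pd_TM:\fd_TM<\infty\}\ge\FFD(T).
\end{equation}
If \(|T|\le\aleph_m\) with \(m\) finite, flat \(T\)-modules have projective dimension at most \(m+1\) \cite{Simson}. In that case
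\begin{equation}\label{simson}
\pd_TM\le\fd_TM+m+1\qquad\text{for every }M.
\end{equation}

A \emph{free complex} is a complex of free modules with chosen bases, in nonnegative homological degrees. A subcomplex is \emph{based} if it is spanned by basis elements. For \(q\ge0\), write \(\pd C\le q\) if there is a homotopy \(s\) with \(\partial s+s\partial=1\) in all degrees above \(q\). This property passes to base changes and homotopy retracts. It implies that \(C\) is exact above degree \(q\) and that \(\partial s\) projects \(C_q\) onto \(\partial C_{q+1}\). So \(C\) is homotopy equivalent to a complex of projectives in degrees \(0,\ldots,q\). For a free resolution of a module we recover its projective dimension.

\begin{lemma}\label{nakayama}
Let \(z\in\Jac(T)\), and let \(C\) be a free complex with \(\pd C\le q\) such that \(z\) acts bijectively on \(H_*(C)\). Then \(H_q(C\otimes_TY)=0\) for every module \(Y\). In particular, \(\pd_TM\ge\fd_TM+1\) for every nonzero \(T_z\)-module \(M\).
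\end{lemma}
\begin{proof}
Replace \(C\) by a complex \(P\) of projectives in degrees \(0,\ldots,q\). Multiplication by \(z\) is a quasi-isomorphism of \(P\), hence a homotopy equivalence. Let \(\xi\in H_q(P\otimes Y)\subseteq P_q\otimes Y\). Let \(Y_0\subseteq Y\) be generated by the elements \((\varphi\otimes1)\xi\) with \(\varphi\in\Hom(P_q,T)\). A dual basis shows that \(Y_0\) is finitely generated and that \(\xi\in P_q\otimes Y_0\). Since \(P_{q-1}\) is flat, \(\xi\) is a cycle of \(P\otimes Y_0\). Therefore \(\xi=z\xi'\) with \(\xi'\in P_q\otimes Y_0\). This gives \(Y_0=zY_0\), so \(Y_0=0\) by Nakayama's lemma.
\end{proof}

For a family \((f_\alpha)\) of ring elements and a finite set \(\tau\) of indices, write \(f_\tau=\prod_{\alpha\in\tau}f_\alpha\). The next proof adapts Osofsky's method of descending through the cardinals \(\aleph_j\) \cite{Osofsky68,Osofsky70}. It needs neither idempotents nor regular elements.

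\begin{theorem}\label{independence}
Let \(z\in\Jac(T)\), let \(e,m\in\N_0\), and let \((f_\alpha)_{\alpha\in\Lambda}\) be a family in \(zT\) with \(|\Lambda|=\aleph_m\). Let \(C\) be a free resolution of a module \(M\), and \(C^0\) a based subcomplex with countable basis. Suppose that for every \(m\)-element set \(\sigma\subseteq\Lambda\) there are
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item a module \(Y_\sigma\) killed by all \(f_\alpha\) with \(\alpha\in\sigma\), and
\item an element \(\xi_\sigma\) in the image of \(H_e(C^0\otimes Y_\sigma)\to\Tor_e^T(M,Y_\sigma)\) such that \(f_\tau\xi_\sigma\ne0\) for all finite \(\tau\subseteq\Lambda\setminus\sigma\).
\end{enumerate}
Then there is a flat module \(F\) with \(\pd_T(M\otimes F)\ge e+m+1\).
\end{theorem}
\begin{proof}
Let \(K_\alpha\) be the free complex with basis \(u_\alpha,v_\alpha\) in degree zero and \(w_\alpha\) in degree one, where \(\partial w_\alpha=u_\alpha-f_\alpha v_\alpha\). For \(X\subseteq\Lambda\), let \(K_X\) be the union of the complexes \(\bigotimes_{\alpha\in\tau}K_\alpha\) over the finite \(\tau\subseteq X\), with inclusions that insert factors \(u_\alpha\). It is a free resolution of the flat module
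\[
F_X=\varinjlim_{\tau\subseteq X}T,
\]
whose transition from \(\tau\) to \(\tau'\) is multiplication by \(f_{\tau'\setminus\tau}\). If \(X\) is infinite, \(z\) acts bijectively on \(F_X\), because it divides every \(f_\alpha\).

Suppose that \(\pd(M\otimes F_\Lambda)\le e+m\). We claim that for \(0\le j\le m\) there are a \(j\)-element set \(\sigma\subseteq\Lambda\), a set \(X\subseteq\Lambda\setminus\sigma\) of cardinality \(\aleph_{m-j}\), and a based subcomplex \(C'\supseteq C^0\) of \(C\), such that
\[
E=\overline T\otimes C'\otimes K_X,\qquad\text{where }\overline T=T/(f_\alpha:\alpha\in\sigma),
\]
satisfies \(\pd_{\overline T}E\le e+m-j\). For \(j=0\), take \(X=\Lambda\) and \(C'=C\).

Assume the claim for some \(j<m\). Put \(q=e+m-j\), and let \(s\) be a homotopy witnessing \(\pd E\le q\). Start with \(C^0\) and a subset of \(X\) of cardinality \(\aleph_{m-j-1}\). The images of a basis element under \(s\) and \(\partial\) involve only finitely many basis elements of \(C'\) and finitely many indices. After countably many enlargements we obtain a based subcomplex \(C''\supseteq C^0\) of \(C'\) and a set \(X'\subseteq X\) of cardinality \(\aleph_{m-j-1}\) such that \(E'=\overline T\otimes C''\otimes K_{X'}\) is stable under \(s\). Then \(\pd(E/E')\le q\).

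Choose \(\alpha\in X\setminus X'\) and reduce modulo \(f_\alpha\). The inclusion \(E'\to E\) factors through the map \(E'\to E'\otimes K_\alpha\) given by \(u_\alpha\). Now \(u_\alpha=\partial w_\alpha\), so the inclusion has become null-homotopic. It is split in each degree, and hence
\[
E/E'\simeq E\oplus E'[1]\qquad\text{modulo }f_\alpha.
\]
Thus \(E'/f_\alpha E'\) has dimension at most \(q-1\) over \(\overline T/(f_\alpha)\). This proves the claim for \(j+1\).

For \(j=m\), the set \(X\) is still infinite, so \(z\) acts bijectively on \(H_*(E)=H_*(\overline T\otimes C')\otimes F_X\). Lemma~\ref{nakayama}, applied to the \(\overline T\)-module \(Y_\sigma\), gives \(H_e(C'\otimes Y_\sigma)\otimes F_X=0\). Hence every element of \(H_e(C'\otimes Y_\sigma)\) is killed by \(f_\tau\) for some finite \(\tau\subseteq X\). The same then holds for \(\xi_\sigma\), contrary to (b).
\end{proof}

\begin{corollary}\label{koszul}
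Let \(z\in\Jac(T)\), \(U=T_z\), and \(e,m\in\N_0\). Let \(b_1,\ldots,b_e\) be a regular sequence in \(U\), and put \(M=U/(b_1,\ldots,b_e)\). Suppose \((g_\alpha)_{\alpha\in\Lambda}\) is a family in \(U\) with \(|\Lambda|=\aleph_m\) such that
\begin{equation}\label{ind}
g_\tau\notin(b_1,\ldots,b_e)U+(g_\alpha:\alpha\in\sigma)U
\end{equation}
whenever \(|\sigma|=m\) and \(\tau\subseteq\Lambda\setminus\sigma\) is finite. Then \(\fd_TM=e\), and \(\pd_T(M\otimes F)\ge e+m+1\) for some flat \(T\)-module \(F\).
\end{corollary}
\begin{proof}
After multiplying by powers of \(z\), lift all \(b_i\) and \(g_\alpha\) to \(zT\). The Koszul complex of the \(b_i\), tensored with the telescope resolution of \(U\), is a free resolution \(C=C^0\) of \(M\) with countable basis. The Koszul complex over \(U\) shows that \(\fd_TM\le e\) and that \(\Tor_e^T(M,Y_\sigma)=Y_\sigma\ne0\) for \(Y_\sigma=M/(g_\alpha:\alpha\in\sigma)M\). Apply Theorem~\ref{independence} with \(\xi_\sigma=1\).
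\end{proof}

For an \(H\)-module \(N\), let \(\X(H,N)\) be the class of \(H\)-modules \(X\) of finite flat dimension with \(\Tor_{>0}^H(N,X)=0\). The following formula is of the type studied in \cite{FGR}; compare \cite[Proposition 3.1]{Chen} and \cite[Theorem 2.5]{ZX}.

\begin{lemma}\label{idealization}
If \(H\) is a direct summand of \(N\), then
\[
\FFD(H\ltimes N)=\sup_{X\in\X(H,N)}\fd_HX,\qquad
\FPD(H\ltimes N)=\sup_{X\in\X(H,N)}\pd_HX.
\]
\end{lemma}
\begin{proof}
Put \(E=H\ltimes N\). Let \(P\) be a free resolution of an \(E\)-module \(M\), and put \(\overline P=H\otimes_EP\) and \(X=H\otimes_EM\). If \(\overline P\) resolves \(X\), then
\[
\Tor^E_j(Y,M)=\Tor^H_j(Y,X),\qquad \Ext_E^j(M,Y)=\Ext^j_H(X,Y)
\]
for all \(H\)-modules \(Y\). Every \(E\)-module is an extension of two \(H\)-modules, so in this case \(\fd_EM=\fd_HX\) and \(\pd_EM=\pd_HX\).

Suppose \(\fd_EM<\infty\). The sequence \(0\to N\otimes_H\overline P\to P\to\overline P\to0\) gives \(H_{j+1}(\overline P)\cong H_j(N\otimes_H\overline P)\) for \(j\ge1\). The right side has \(H_j(\overline P)\) as a summand. By descending induction all these groups vanish, so \(\overline P\) resolves \(X\) and \(X\in\X(H,N)\). Conversely, a free resolution of any \(X\in\X(H,N)\) induces a free resolution of \(E\otimes_HX\), whose reduction is the original one. Now take suprema and use \eqref{jensen}.
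\end{proof}

\section{The existence of quadruples}
In this section we build three families of seeds and combine them by finite products. Their flat dimensions are all controlled by the same idealization.

\subsection{A universal idealization}
Let \(k\) be a field, let \(W=k[y_1,\ldots,y_s]\) with \(s\ge0\), and let \(H\ne0\) be a flat \(W\)-algebra. Put \(\mu=|H|^{\aleph_0}\). Let \(N_W(H)\) be the direct sum of one representative of each isomorphism class of \(W\)-flat \(H\)-modules of cardinality at most \(\mu\). It is \(W\)-flat and has \(H\) as a summand.

\begin{proposition}\label{universal}
Put \(A=H[[x]]\). Every \(X\in\X(A,N_W(H)[[x]])\) has \(\fd_AX\le s+1\).
\end{proposition}
\begin{proof}
Call an \(A\)-module \(C\) \emph{admissible} if \(|C|\le\mu\), \(x\) is injective on \(C\), and \(C=\varprojlim C/x^jC\). We first show that
\begin{equation}\label{vanish}
\Tor_{>0}^A(C,X)=0\quad\text{if \(C\) is admissible and \(C/xC\) is \(W\)-flat}.
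\end{equation}
The \(H\)-module \(L=C_x/C\) is filtered by copies of \(C/xC\). It is therefore \(W\)-flat and a summand of \(N_W(H)\), so \(\Tor_{>0}^A(L[[x]],X)=0\). Define
\[
\iota:C\longrightarrow L[[x]],\qquad \iota(v)=\sum_{j\ge0}[v/x^{j+1}]\,x^j.
\]
This map is \(H[x]\)-linear, and hence \(A\)-linear because its target is \(x\)-adically separated. Modulo \(x\) it is injective, with image \(x^{-1}C/C\). It follows that \(\iota\) is injective modulo every \(x^j\), and that \(x\) is injective on \(C'=\Coker\iota\). Taking the inverse limit of the exact sequences
\[
0\to C/x^jC\to L[[x]]/x^jL[[x]]\to C'/x^jC'\to0
\]
shows that \(\iota\) is injective and that \(C'\) is admissible. Moreover \(C'/xC'=C_x/x^{-1}C\cong L\) is \(W\)-flat. We have \(\Tor_j^A(C,X)\cong\Tor_{j+1}^A(C',X)\) for \(j\ge1\), and the construction can be repeated with \(C'\). Since \(\fd_AX<\infty\), this proves \eqref{vanish}.

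Let \(I\) be a finitely generated ideal of \(A\). It is separated and is a quotient of a finite free module, so it is admissible. For any admissible \(C\), a surjection \(\Phi\to C\) from a free \(H\)-module of cardinality at most \(\mu\) extends to \(\Phi[[x]]\to C\). The resulting short exact sequence stays exact modulo every \(x^j\), so its kernel is admissible. Repeating \(s\) times gives an exact sequence of admissible modules
\[
0\to C_s\to\Phi_{s-1}[[x]]\to\cdots\to\Phi_0[[x]]\to I\to0
\]
that stays exact modulo \(x\); for \(s=0\) we take \(C_0=I\). Each \(\Phi_j\) is \(W\)-flat and \(W\) has global dimension \(s\), so \(C_s/xC_s\) is \(W\)-flat. Now \eqref{vanish} gives \(\Tor_{>s}^A(I,X)=0\). Thus \(\Tor^A_{s+2}(A/I,X)=0\) for every such \(I\).
\end{proof}

Let \(\pi(T)\) be the supremum of the projective dimensions of flat \(T\)-modules. For a \(k\)-algebra \(H\), put \(H^\sharp=H\ltimes N_k(H)\).

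\begin{corollary}\label{sharp}
One has \(\Delta(H^\sharp)=(0,\pi(H),1,d)\), where \(\pi(H[[x]])\le d\le\FPD(H[[x]])\).
\end{corollary}
\begin{proof}
Every cyclic module is a summand of \(N_k(H)\), so \(\X(H,N_k(H))\) is the class of flat modules. Lemma~\ref{idealization} gives the first two entries. Apply the same lemma to \(H^\sharp[[x]]=H[[x]]\ltimes N_k(H)[[x]]\). The third entry follows from Proposition~\ref{universal} and \eqref{basic}. The bounds on \(d\) follow from \eqref{jensen}, since the class \(\X\) always contains the flat modules.
\end{proof}

\subsection{Seeds with the least flat values}
\begin{proposition}\label{seed-b}
For \(1\le b\le\infty\), the quadruple \((0,b,1,b+1)\) is a value of \(\Delta\).
\end{proposition}
\begin{proof}
Let \(k\) be a field of cardinality \(\aleph_\omega\). For finite \(b\), let \(H_b\) be the localization of \(k[z_1,\ldots,z_b]\) at \((z_1,\ldots,z_b)\). Choose \(\Lambda\subseteq k\) of cardinality \(\aleph_{b-1}\), and put \(g_\alpha=\sum_{j=1}^b\alpha^{j-1}z_j\). Given \(\sigma\subseteq\Lambda\) with \(b-1\) elements, define a \(k\)-algebra map \(H_b[1/z_b]\to k(\lambda)\) by comparing coefficients in
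\[
\sum_{j=1}^bz_jZ^{j-1}\longmapsto\lambda\prod_{\alpha\in\sigma}(Z-\alpha).
\]
It kills \(g_\alpha\) exactly when \(\alpha\in\sigma\), which proves \eqref{ind} with \(e=0\). Corollary~\ref{koszul} gives \(\pi(H_b)\ge b\); this value goes back to \cite{Osofsky68}. The rings \(H_b\) and \(H_b[[x]]\) are regular local of dimensions \(b\) and \(b+1\). Hence \(\Delta(H_b^\sharp)=(0,b,1,b+1)\) by Corollary~\ref{sharp} and \eqref{basic}.

Each \(H_b\) is a direct factor of \(H=\prod_{b\in\N}H_b\). So \(\pi(H)=\infty\) and \(\Delta(H^\sharp)=(0,\infty,1,\infty)\).
\end{proof}

For \(r\ge2\), let \(T_r\) be the local domain of \cite{TVN}, taken over \(\Q\) as in \cite[Section 5.1]{ZX}. It has the form
\[
T_r=\Bigl\{\sum_{j\ge0}a_j\varpi^j:a_j\in V_j\Bigr\}\subseteq K[[\varpi]],\qquad K=\Q(u_1,\ldots,u_r),
\]
for certain finite-dimensional \(\Q\)-spaces \(\Q=V_0\subseteq V_1\subseteq\cdots\) with union \(K\). We use the values computed in \cite[Propositions 5.4 and 5.5]{ZX}:
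\begin{equation}\label{tvn}
\Delta(T_r)=(1,1,r,r+1),\qquad \Delta(T_r\ltimes T_r/\varpi T_r)=(0,1,r,r+1).
\end{equation}

\begin{proposition}\label{seed-d}
If \(r\) is an integer with \(2\le r\le\nu\), then \(\Delta(T_r^\sharp)=(0,1,1,r+1)\).
\end{proposition}
\begin{proof}
Lemma~\ref{nakayama} for \(T_r[1/\varpi]\), together with \eqref{tvn}, gives \(\pi(T_r)=1\). By Corollary~\ref{sharp} and \eqref{tvn}, it remains to show that \(\pi(A)\ge r+1\) for \(A=T_r[[x]]\).

We have \(\varpi\in\Jac(A)\), and \(A_\varpi\) contains \(K\) and \(\Q[[x]]\). Since the \(V_j\) are finite-dimensional, \(A\) is a subring of \((K\otimes_\Q\Q[[x]])[[\varpi]]\). As \(\aleph_r\le2^{\aleph_0}\), there is a set \(\Lambda\subseteq\Q[[x]]\) of cardinality \(\aleph_r\) that is algebraically independent over \(\Q\). Put
\[
g_\alpha=\alpha^r+u_1\alpha^{r-1}+\cdots+u_r\in A_\varpi\qquad(\alpha\in\Lambda).
\]
For an \(r\)-element set \(\sigma\subseteq\Lambda\), write \(\prod_{\alpha\in\sigma}(Z-\alpha)=Z^r+\varphi_1Z^{r-1}+\cdots+\varphi_r\). The \(\varphi_i\) are algebraically independent, so \(u_i\mapsto\varphi_i\) embeds \(K\) in \(\Q((x))\). This induces a ring map \(A_\varpi\to\Q((x))((\varpi))\) sending \(g_\beta\) to \(\prod_{\alpha\in\sigma}(\beta-\alpha)\). Hence \eqref{ind} holds with \(e=0\) and \(m=r\), and Corollary~\ref{koszul} applies.
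\end{proof}

\subsection{Perfect seeds}
The truncated blocks and the series \(f\) and \(g\) below are modelled on those of \cite[Sections 5.2 and 7.2]{ZX}.

\begin{proof}[Proof of Theorem~\ref{main-perfect}]
A local perfect ring with \(c=d=\infty\) is given in \cite[Lemma 5.6 and Proposition 5.9]{ZX}. Let \(c\) be finite. Put \(s=c-1\), and put \(m=d-c-1\) if \(d\) is finite and \(m=\omega\) otherwise. Take a set \(\Lambda\) of cardinality \(\aleph_m\), and define
\[
W=\Q[y_1,\ldots,y_s],\qquad P=W[z_\alpha:\alpha\in\Lambda],\qquad
\fn=\bigoplus_{i\ge1}t_iP[t_i]/(t_i^{i+1}),
\]
with componentwise multiplication on \(\fn\). Adjoining scalars gives rings \(H=\Q\oplus\fn\subseteq\widetilde H=W\oplus\fn\), and \(\widetilde H\) is free over \(W\). Set
\[
N=N_W(\widetilde H),\qquad R=H\ltimes(H\oplus N).
\]
Each element of \(\fn\) lies in a nilpotent ideal, so \(\fn\) is \(T\)-nilpotent. Hence \(H\) and its square-zero extension \(R\) are local and perfect. Put \(A=H[[x]]\) and \(\widetilde A=\widetilde H[[x]]\), and let \(J=\fn[[x]]\), an ideal of both. By Lemma~\ref{idealization}, the last two entries of \(\Delta(R)\) are the suprema of \(\fd_A\) and \(\pd_A\) on \(\X=\X(A,N[[x]])\).

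\emph{Upper bounds.} Let \(X\in\X\). Since \(\widetilde A\) is a summand of \(N[[x]]\), we have \(\Tor_{>0}^A(\widetilde A,X)=0\). Therefore
\[
\Tor_j^A(Y,X)=\Tor_j^{\widetilde A}(Y,\widetilde A\otimes_AX)
\]
for all \(\widetilde A\)-modules \(Y\). In particular \(\widetilde A\otimes_AX\in\X(\widetilde A,N[[x]])\), and Proposition~\ref{universal} shows that these groups vanish for \(j>c\). They also vanish for \(j>c\) when \(Y\) is an \(A\)-module killed by \(J\), since such a \(Y\) is an \(A\)-summand of the \(\widetilde A\)-module \(W[[x]]\otimes_{\Q[[x]]}Y\).

Suppose \(e=\fd_AX>c\). For any \(A\)-module \(Y\), apply the left exact functor \(\Tor_e^A(-,X)\) to
\[
0\longrightarrow\{y\in Y:Jy=0\}\longrightarrow Y\longrightarrow\Hom_A(J,Y).
\]
The last term is an \(\widetilde A\)-module, so \(\Tor_e^A(Y,X)=0\), a contradiction. Thus \(\fd_AX\le c\). If \(d\) is finite, then \(m\ge\nu\), and Hausdorff's formula gives \(|A|=\aleph_m^{\aleph_0}=\aleph_m\). Hence \(\pd_AX\le d\) by \eqref{simson}.

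\emph{Lower bounds.} Consider the following elements of \(xA\subseteq\Jac(A)\):
\[
f=\sum_{i\ge1}t_ix^i,\qquad g=\sum_{i\ge1}t_ix^{i^2},\qquad g_\alpha=\sum_{i\ge1}z_\alpha t_ix^i.
\]
Since \(f\in J\), we have \(U:=A_f=\widetilde A_f\). Let \(L\) be a \(W\)-flat \(\widetilde H\)-module. Each \(y_j\) is injective on \(L[[x]]\) modulo its predecessors, and the final quotient is \(\overline L[[x]]\), where \(\overline L=L/(y_1,\ldots,y_s)L\). If \(h\in\overline L[[x]]\) and \(gh=0\), multiplication by \(t_i\) gives \(t_i^2h=0\) for every \(i\), so \(f^2h=0\). Thus \(g\) is injective on \(\overline L[[x]]_f\). Take \(L=\widetilde H\) and then \(L=N\). We find that the Koszul complex resolves \(M=U/(y_1,\ldots,y_s,g)\) and that \(M\in\X\). Consequently \(M\otimes F\in\X\) for every flat \(A\)-module \(F\).

Let \(\sigma,\tau\) be disjoint finite subsets of \(\Lambda\), and suppose \eqref{ind} fails for the sequence \(y_1,\ldots,y_s,g\). Then
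\[
f^lg_\tau\in(y_1,\ldots,y_s,g)\widetilde A+(g_\alpha:\alpha\in\sigma)\widetilde A
\]
for some \(l\). Choose \(i>l+|\tau|\). Map \(\widetilde H\) to \(\Q[t_i]/(t_i^{i+1})\) by killing the \(y_j\), the other blocks and the \(z_\alpha\) with \(\alpha\in\sigma\), and setting the remaining \(z_\alpha\) equal to one. It follows that \(x^{i^2}\) divides the nonzero monomial \((t_ix^i)^{l+|\tau|}\), which is false.

Corollary~\ref{koszul} now gives \(\fd_AM=c\). For each finite \(m'\le m\), it also gives a member of \(\X\) of projective dimension at least \(c+m'+1\). Hence \(\Delta(R)=(0,0,c,d)\).
\end{proof}

\subsection{Finite products and prescribed quadruples}
Modules and power series decompose over a finite product of rings. Hence \(\Delta(R_1\times R_2)\) is the entrywise maximum of \(\Delta(R_1)\) and \(\Delta(R_2)\).

\begin{proof}[Proof of Theorem~\ref{main-quadruples}]
Let \(\Delta(R)=(a,b,c,d)\). The first three conditions follow from \eqref{jensen} and \eqref{basic}. If \(c\ne a+1\), then \(c=\FFD(R((x)))\) by \eqref{basic}. An \(R((x))\)-module has the same flat dimension over \(R[[x]]\), and \(x\in\Jac(R[[x]])\). Lemma~\ref{nakayama} and \eqref{jensen} give \(d\ge c+1\).

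Conversely, assume the conditions, and note that \(d\ge2\). Take the product of the following rings.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item The polynomial ring over \(\Q\) in \(a\) variables, with quadruple \((a,a,a+1,a+1)\). For \(a=\infty\), use countably many variables.
\item A ring with quadruple \((0,b,1,b+1)\), from Proposition~\ref{seed-b}.
\item If \(d\ge3\), a ring with quadruple \((0,1,1,d)\) or \((0,0,1,d)\). If \(d\ge\nu+2\), use Theorem~\ref{main-perfect}. Otherwise \(d\) is finite and \(d-1\le\nu\), and we use Proposition~\ref{seed-d}.
\item If \(c\ne a+1\), so that \(c\ge2\), a ring with quadruple \((0,1,c,c+1)\) from \eqref{tvn} when \(c\) is finite, and one with quadruple \((0,0,\infty,\infty)\) when \(c=\infty\).
\end{enumerate}
The entrywise maximum of these quadruples is \((a,b,c,d)\).
\end{proof}

\section{Perfect coefficients and the gap two}
Here we prove Theorem~\ref{main-gap}. The task is to find the family required by Theorem~\ref{independence} for a given Tor class, over an arbitrary perfect ring. Until the final proofs, \((R,\fm)\) is local and perfect, \(A=R[[x]]\), and \(J=\fm[[x]]\). For an ideal \(\fa\) of \(A\), write \(\overline\fa=\bigcap_k(\fa+x^kA)\).

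\subsection{Closures and relative separation}
The first lemma is a case of a known fact: in a ring that is derived complete with respect to \(x\), the intersection of the ideals \((x^k)\) has square zero (see the treatment of derived completion in \cite{Stacks}). We include the short proof.

\begin{lemma}\label{closure}
Let \(I\) be a finitely generated ideal of \(A\), and let \(\fa\) be the annihilator of an element of \((A/I)^n\). Then \(\overline\fa^{\,2}\subseteq\fa\).
\end{lemma}
\begin{proof}
If \(h_k\in I\) for all \(k\), then \(\sum_kx^kh_k\in I\), as one sees by summing the coefficients of each generator. The ideal \(\fa\) inherits this property. Let \(p,q\in\overline\fa\). Choose \(p_k\) with \(p_0=p\) and \(p-x^kp_k\in\fa\), and put \(u_k=p_k-xp_{k+1}\). Then \(x^ku_k\in\fa\) and \(p=\sum_kx^ku_k\). Since \(q\in\fa+x^kA\), we have \(qu_k\in\fa\). Therefore \(pq=\sum_kx^kqu_k\in\fa\).
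\end{proof}

The next lemma is a relative form of \cite[Lemma 6.1]{ZX}, and starts from the same use of \(T\)-nilpotence.

\begin{lemma}\label{separation}
Let \(\fb_1\subseteq\fb_2\subseteq\cdots\) be ideals of \(R\). Call an ideal \(L\subseteq\fm\) \emph{large} if no power of \(L\) lies in any \(\fb_j\), and assume that \(\fm\) is large. Then there are a large ideal \(L_1\) and a nonlarge ideal \(Q\subseteq\fm\) with the following property. For every large \(L\subseteq L_1\) and every finite set \(B\subseteq\fm\), there is a large \(L'\subseteq L\) with \(BL'\subseteq Q\).
\end{lemma}
\begin{proof}
Consider the pairs \((a,L_1)\), with \(a\in R\), such that \(L_1\) is large and \(L_1\cap\Ann(a)\) is not. The pair \((1,\fm)\) is one of them, and \(a\ne0\) in each of them. As long as possible, replace \((a,L_1)\) by such a pair \((ab,L)\) with \(b\in\fm\) and \(L\subseteq L_1\). Since \(\fm\) is \(T\)-nilpotent, the process stops.

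For the last pair, \(L\cap\Ann(ab)\) is large whenever \(L\subseteq L_1\) is large and \(b\in\fm\). By induction on \(|B|\), so is \(L'=L\cap\bigcap_{b\in B}\Ann(ab)\). Take \(Q=L_1\cap\Ann(a)\).
\end{proof}

\subsection{An independent family of series}
Recall that there are \(2^{\aleph_0}\) \emph{independent} subsets \(S_\alpha\subseteq\N\). This means that \(\bigcap_{\alpha\in\tau}S_\alpha\setminus\bigcup_{\alpha\in\sigma}S_\alpha\) is infinite for all disjoint finite \(\sigma,\tau\) \cite[Lemma 7.7]{Jech}.

\begin{proposition}\label{series}
Let \(\fa_1\subseteq\fa_2\subseteq\cdots\) be ideals of \(A\) with union \(\fa\). Assume that
\[
\overline{\fa_j}^{\,2}\subseteq\fa_j,\qquad x^lJ^s\not\subseteq\fa_j\quad\text{for all }j,l,s,\qquad (\fa:x)=\fa.
\]
Let \(|\Lambda|\le2^{\aleph_0}\). Then there are \(f_\alpha\in xA\) for \(\alpha\in\Lambda\), and \(h_\sigma\in A\) for finite \(\sigma\subseteq\Lambda\), such that
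\[
f_\alpha h_\sigma\in\fa\quad(\alpha\in\sigma),\qquad
f_\tau h_\sigma\notin\fa\quad(\tau\subseteq\Lambda\setminus\sigma\text{ finite}).
\]
\end{proposition}
\begin{proof}
Put \(\fb_j=\{b\in R:x^jb\in\overline{\fa_j}\}\). Since \(\overline{\fa_j}\) is closed, it contains \(x^j\fb_j[[x]]\). Therefore
\[
L^s\subseteq\fb_j\quad\Longrightarrow\quad x^{2j}L[[x]]^{2s}\subseteq\fa_j.
\]
This shows that \(\fm\) is large, so Lemma~\ref{separation} provides \(L_1\) and \(Q\). It also shows that \(Q[[x]]^r\subseteq\fa\) for some \(r\ge1\).

We choose large ideals \(L_1\supseteq L_2\supseteq\cdots\), integers \(1=w_1<w_2<\cdots\), and elements \(b_{n,u}\in L_n\) for \(u\in\{0,1\}^n\). Suppose that \(L_n\), \(w_n\) and the elements of levels below \(n\) have been chosen. Those elements generate an ideal \(I_n\) of \(R\) with \(I_n^t=0\) for some \(t\ge1\). Put \(l=2^nw_n\). If \(x^lL_n^{2^n}\) were contained in \(\fa_n+I_nA+x^kA\) for every \(k\), taking \(t\)th powers would give \(x^{lt}L_n^{2^nt}\subseteq\overline{\fa_n}\). This is impossible, since \(L_n\) is large. We can therefore choose the \(b_{n,u}\) and \(w_{n+1}>w_n\) so that
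\begin{equation}\label{hump}
\prod_{u\in\{0,1\}^n}\bigl(b_{n,u}x^{w_n}\bigr)\notin\fa_n+I_nA+x^{w_{n+1}}A.
\end{equation}
Then choose a large \(L_{n+1}\subseteq L_n\) with \(b_{n,u}L_{n+1}\subseteq Q\) for all \(u\).

For \(\eta\in\{0,1\}^\N\) and \(S\subseteq\N\), put
\[
p(\eta,S)=\sum_{n\in S}b_{n,\eta|n}\,x^{w_n}\in xA.
\]
These series have two properties.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item If \(S\cap S'=\varnothing\), then \(p(\eta,S)p(\eta',S')\in Q[[x]]\).
\item If \(\eta_1,\ldots,\eta_k\) are distinct and \(S_1\cap\cdots\cap S_k\) is infinite, then \(\prod_ip(\eta_i,S_i)\notin\fa\).
\end{enumerate}
The first holds because elements of different levels multiply into \(Q\). For the second, take any \(n\in\bigcap_iS_i\) so large that the restrictions \(\eta_i|n\) are distinct. Modulo \(I_nA+x^{w_{n+1}}A\), the product equals \(\prod_i(b_{n,\eta_i|n}x^{w_n})\), which divides the left side of \eqref{hump}. So it lies outside \(\fa_n\) for infinitely many \(n\), and hence outside \(\fa\).

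Let \((S_\alpha)_{\alpha\in\Lambda}\) be independent. Choose pairwise distinct sequences \(\eta_{\alpha,i}\) and \(\eta'_{\sigma,i}\), for \(\alpha\in\Lambda\), finite \(\sigma\subseteq\Lambda\) and \(1\le i\le r\). Define
\[
f_\alpha=\prod_{i=1}^rp(\eta_{\alpha,i},S_\alpha),\qquad
h_\sigma=\prod_{i=1}^rp\Bigl(\eta'_{\sigma,i},\ \N\setminus\bigcup_{\alpha\in\sigma}S_\alpha\Bigr).
\]
For \(\alpha\in\sigma\), property (1) gives \(f_\alpha h_\sigma\in Q[[x]]^r\subseteq\fa\). Property (2) gives the remaining assertion.
\end{proof}

\subsection{The gap and the classification}
\begin{proof}[Proof of Theorem~\ref{main-gap}]
We begin with (ii). Passing to a factor of \(R\) over which \(M\) has flat dimension \(e\), we may assume that \(R\) is local.

\emph{Step 1: \(\Tor_e^A(M,Y)=0\) if a power of \(J\) kills \(Y\).} By \(T\)-nilpotence, some nonzero element of \(R\) is killed by \(\fm\). So the field \(K=(R/\fm)((x))\) embeds in \(A_x\) as an \(A\)-module. The functor \(\Tor_e^A(M,-)\) is left exact, and it vanishes on \(A_x\) because \(e\ge1\). Hence it vanishes on \(K\). If \(JY=0\), then \(Y_x\) is a direct sum of copies of \(K\), and \(\Tor_e^A(M,Y)=\Tor_e^A(M,Y_x)=0\). The general case follows by filtering with powers of \(J\).

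\emph{Step 2: a countable subcomplex.} Choose a finitely generated ideal \(I\) and a nonzero \(\xi\in\Tor_e^A(M,Y)\), where \(Y=A/I\). Let \(C\) be a free resolution of \(M\) of length \(e+1\). Since \(x\) is invertible on \(M\), there are a chain map \(\psi\) and a homotopy \(\theta\) on \(C\) with \(x\psi-1=\partial\theta+\theta\partial\). Choose a based subcomplex \(C^0\) with countable basis, stable under \(\psi\) and \(\theta\), such that \(C^0\otimes Y\) contains a cycle representing \(\xi\).

Multiplication by \(x\) is a homotopy equivalence on both \(C^0\) and \(C/C^0\). By Lemma~\ref{nakayama}, the functors \(H_{e+1}(C^0\otimes-)\) and \(H_{e+1}((C/C^0)\otimes-)\) vanish. The first vanishing says that \(Z=\Coker(C^0_{e+1}\to C^0_e)\) is flat. The second shows that
\[
\Phi(-)=H_e(C^0\otimes-)=\ker\bigl(Z\otimes-\longrightarrow C^0_{e-1}\otimes-\bigr)
\]
is a subfunctor of \(\Tor^A_e(M,-)\). By construction \(\xi\in\Phi(Y)\). Flatness also gives
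\begin{equation}\label{sub}
\Phi(Y')=\Phi(Y)\cap(Z\otimes Y')\qquad\text{for every submodule }Y'\subseteq Y.
\end{equation}

\emph{Step 3: the annihilator of \(\xi\).} The flat module \(Z\) is countably presented, so it is the colimit of a sequence of finite free modules \(Z_j\) \cite{Lazard}. After omitting initial terms, represent \(\xi\in Z\otimes Y\) by compatible elements \(\xi_j\in Z_j\otimes Y\). The ideals \(\fa_j=\Ann(\xi_j)\) increase, with union \(\fa=\Ann(\xi)\). Lemma~\ref{closure} gives \(\overline{\fa_j}^{\,2}\subseteq\fa_j\). We have \((\fa:x)=\fa\), because \(x\) acts bijectively on \(\Tor_e^A(M,Y)\).

Suppose \(x^lJ^s\subseteq\fa_j\). Then the coordinates of \(x^l\xi_j\) generate a submodule \(Y'\subseteq Y\) killed by \(J^s\). By \eqref{sub}, \(0\ne x^l\xi\in\Phi(Y')\subseteq\Tor_e^A(M,Y')\), contrary to Step 1. So all the hypotheses of Proposition~\ref{series} hold.

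\emph{Step 4: conclusion.} Let \(m\le\nu\) be finite, and apply that proposition with \(|\Lambda|=\aleph_m\). For an \(m\)-element set \(\sigma\subseteq\Lambda\), put
\[
Y_\sigma=\{y\in Y:f_\alpha y=0\text{ for all }\alpha\in\sigma\},\qquad \xi_\sigma=h_\sigma\xi.
\]
The \(f_\alpha\) with \(\alpha\in\sigma\) kill \(\xi_\sigma\). Since \(Z\) is flat, \(\xi_\sigma\in Z\otimes Y_\sigma\), and then \(\xi_\sigma\in\Phi(Y_\sigma)\) by \eqref{sub}. Moreover \(f_\tau\xi_\sigma\ne0\) for all finite \(\tau\subseteq\Lambda\setminus\sigma\). Theorem~\ref{independence} gives a flat module \(F\) with \(\pd_A(M\otimes F)\ge e+m+1\). As \(\fd_A(M\otimes F)\le e\), assertion (ii) follows from \eqref{jensen}.

For (i), put \(c=\FFD(A)\). By \eqref{jensen} we may assume that \(c\) is finite. Since the radical is not nilpotent, \cite[Lemmas 6.1 and 6.2]{ZX} provide an \(A_x\)-module of flat dimension one. As \(\FFD(R)=0\), formula \eqref{basic} gives \(c=\FFD(A_x)\ge1\). Choose an \(A_x\)-module \(M\) of flat dimension \(c\). If \(\pd_AM\ge c+2\), use \eqref{jensen}. Otherwise (ii) gives \(\FPD(A)\ge c+\nu+1\ge c+2\).
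\end{proof}

\begin{proof}[Proof of Corollary~\ref{main-complete}]
All the listed quadruples occur, by Theorems~\ref{main-quadruples} and \ref{main-perfect} and the example of a field. Let \(R\) be perfect with \(\Delta(R)=(0,0,c,d)\ne(0,0,1,1)\). Then \(c\ge1\) and the radical is not nilpotent. If \(\nu=1\), Theorem~\ref{main-gap}(i) gives \(d\ge c+\nu+1\). If \(\nu=\infty\), Theorem~\ref{main-gap}(ii) with \(e=1\) gives \(d=\infty\). For the last assertion, CH and \(|R|\le\aleph_1\) give \(|R[[x]]|=\aleph_1\), so \(d\le c+2\) by \eqref{simson}.
\end{proof}

\section{The coherent example}
We finish by applying Corollary~\ref{koszul} to the Hahn valuation ring \(V\), with valuation \(v\). Put
\[
A=V[[x]],\qquad B=(V\ltimes V/tV)[[x]]=A\ltimes A/tA,\qquad a_i=t^{2^{-i}}\quad(i\in\N).
\]
Evaluation at \(a_i\) is a ring map \(A\to V\). By \cite[Theorem 1.2, Lemmas 4.3 and 4.4]{ZX}, one has \(\FFD(B)=2\), and there is an \(A\)-regular sequence \(f,h\) with
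\[
f(a_i)=0,\qquad v(h(a_i))\ge i\qquad(i\in\N).
\]

\begin{proof}[Proof of Theorem~\ref{main-coherent}]
Well-ordered subsets of \(\R\) are countable, so \(|B|=2^{\aleph_0}\). The upper bound follows from \eqref{simson}; it is vacuous if \(\nu=\infty\).

For \(S\subseteq\N\), put \(\lambda(S)=\sum_{j\in S}2^{-j}\) and
\[
p_S=\sum_{G\subseteq S\text{ finite}}(-x)^{|G|}\,t^{\lambda(S\setminus G)}.
\]
For fixed \(|G|\), the exponents of \(t\) increase strictly with the lexicographic order on the increasing enumerations of the sets \(G\). They are thus well ordered and nonnegative, and \(p_S\in A\). If \(j\in S\), then \(p_S=(a_j-x)p_{S\setminus\{j\}}\), so \(p_S(a_j)=0\).

Let \(i\notin S\), and put \(S'=\{j\in S:j>i+1\}\). Since \(\lambda(S')<v(a_i)\), the constant term of \(p_{S'}\) dominates at \(a_i\), and \(v(p_{S'}(a_i))=\lambda(S')\). Also \(v(a_j-a_i)\le2^{-j}\) for \(j\in S\setminus S'\). Hence \(v(p_S(a_i))\le\lambda(S)\le1\).

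Let \(m\le\nu\) be finite. Take \(\aleph_m\) independent sets \(S_\alpha\), and put \(g_\alpha=p_{S_\alpha}\). We have \(t\in\Jac(B)\) and \(B_t=A_t\). If \eqref{ind} failed for the sequence \(f,h\) in \(A_t\), then
\[
t^lg_\tau\in(f,h)A+(g_\alpha:\alpha\in\sigma)A
\]
for some \(l\) and some disjoint finite \(\sigma,\tau\). Evaluation at \(a_i\) would give \(l+|\tau|\ge i\) for every \(i\) in the infinite set \(\bigcap_{\alpha\in\sigma}S_\alpha\setminus\bigcup_{\beta\in\tau}S_\beta\). This is absurd. Corollary~\ref{koszul} and \eqref{jensen} now give \(\FPD(B)\ge m+3\) for every finite \(m\le\nu\).
\end{proof}

\end{document}
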